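\documentclass[twoside,12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}
\usepackage{fullpage}

\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}

\def\C{\mathbb C}
\def\cA{\mathcal A}
\def\cD{\mathcal D}
\def\cL{\mathcal L}
\def\cO{\mathcal O}
\def\bO{\overline{\mathcal O}}
\def\cS{\mathcal S}
\def\cV{\mathcal V}
\def\sO{\mathscr O}
\def\a{\mathfrak a}
\def\fc{\mathfrak c}
\def\g{\mathfrak g}
\def\fk{\mathfrak k}
\def\m{\mathfrak m}
\def\fP{\mathfrak P}
\def\rA{\mathrm A}
\def\rC{\mathrm C}
\def\rD{\mathrm D}
\def\rE{\mathrm E}
\def\rF{\mathrm F}
\def\rG{\mathrm G}
\def\reg{\mathrm{reg}}
\def\Ann{\operatorname{Ann}}
\def\Ext{\operatorname{Ext}}
\def\GK{\operatorname{GKdim}}
\def\gr{\operatorname{gr}}
\def\Hom{\operatorname{Hom}}

\title{On the quantization of nilpotent orbit closures in exceptional Lie algebras}
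\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification}: 17B08, 17B35, 53D55.}

\begin{document}

\begin{abstract}
Let $\cO$ be a nilpotent orbit in a complex simple Lie algebra $\g$. We consider the problem of finding an ideal of $U(\g)$ whose associated graded ideal is the prime ideal of $\bO$. Such an ideal is known to exist when $\bO$ is normal, for the classical groups, and in type $\rG_2$. Using finite $W$-algebras, we show that there is none for one orbit in type $\rE_7$ and four orbits in type $\rE_8$. These five orbit closures have no formal deformation quantization, and no Dixmier algebra has the $G$-module structure of their coordinate rings. In the other direction, we show that $\bO$ can be quantized whenever it has codimension 2 in a normal orbit closure. This gives quantizations of four non-normal orbit closures in types $\rF_4$ and $\rE_6$.
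\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simply connected simple algebraic group over $\C$ with Lie algebra $\g$, and identify $\g$ with $\g^*$ using the Killing form $(\cdot\,,\cdot)$. Let $\cO \subseteq \g$ be a nilpotent orbit, and let $I(\bO) \subseteq S(\g)$ be the prime ideal of its closure. We say that $\bO$ is {\em quantizable} if there is a two-sided ideal $J$ of $U(\g)$ such that
\[
\gr J = I(\bO)
\]
for the PBW filtration; this follows the terminology of \cite[Definition~1.4]{Pro}. Such an ideal is primitive, completely prime and multiplicity free, the model example being the Joseph ideal of \cite{Jo}. This paper is concerned with the question of whether every nilpotent orbit closure is quantizable.

The question is a basic case of the algebraic orbit method. In \cite{Vo1}, Vogan proposed that orbit closures, and more generally their ramified covers, should correspond to completely prime Dixmier algebras with the same $G$-module structure. We recall that a {\em Dixmier algebra} is an algebra $A$ with a homomorphism $U(\g) \to A$, such that $A$ is finitely generated as a $U(\g)$-module and the adjoint action of $\g$ on $A$ integrates to $G$. By work of McGovern \cite{McG} the correspondence does not hold exactly as first formulated. The version for unramified covers of orbits was proved by Losev, Mason-Brown and Matvieievskyi in \cite[Theorem~7.54]{LMM}.

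For the orbit closures themselves, the earlier results are all positive. In \cite{Bry}, Brylinski quantized the closures of all nilpotent orbits of $\mathrm{GL}_n$, $\mathrm O_n$ and $\mathrm{Sp}_{2n}$, including the non-normal ones; the resulting algebras are studied further by Barbasch and Wong in \cite{BW}. Losev proved in \cite{Lo3} that the normalization of $\bO$ always has a quantization, and this settles the case where $\bO$ is normal. The only non-normal orbit closure in type $\rG_2$ is dealt with by Wong in \cite{Wo}, verifying a conjecture from \cite{Vo1}. We also mention that the problem for $\mathrm{GL}_n$ in positive characteristic has recently been solved by Ambrosio, Topley and Westaway in \cite{ATW}. To our knowledge, the non-normal closures in the other exceptional types have remained open.

Our main theorem answers the question in the negative. Orbits are denoted by their Bala--Carter labels.

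\begin{Theorem} \label{T:no}
Let $\g$ be of type $\rE_7$ and $\cO$ the orbit $\rA_3+2\rA_1$, or let $\g$ be of type $\rE_8$ and $\cO$ one of the orbits
\[
2\rA_2+\rA_1, \qquad \rA_3+\rA_1, \qquad \rA_3+2\rA_1, \qquad \rD_5+\rA_1.
\]
Then there is no ideal $J$ of $U(\g)$ with $\gr J = I(\bO)$. Moreover, the Poisson algebra $\C[\bO]$ has no formal deformation quantization, and there is no Dixmier algebra isomorphic to $\C[\bO]$ as a $G$-module.
\end{Theorem}

We emphasise that the formal quantizations in the statement are not assumed to be graded or equivariant, and the Dixmier algebras are not assumed to be completely prime.

To prove the theorem we pass to a finite $W$-algebra $U(\g,e)$, where $e$ lies in the boundary of $\cO$. An ideal $J$ as above would give a quotient $B$ of $U(\g,e)$ whose associated graded algebra is reduced. We choose $e$ so that its centralizer has a simple factor $\fk$ of rank 2. The small quotients of $U(\fk)$ are very restricted, and we show that none of them can fit inside $B$. The geometric input comes from the description of generic singularities by Fu, Juteau, Levy and Sommers in \cite{FJLS}. Two of the cases reflect the discovery of Levasseur and Smith \cite{LS} that the closure of the 8-dimensional nilpotent orbit of $\rG_2$ is normalized by the closure of the minimal orbit of $\mathfrak{so}_7$.

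Our second theorem shows that failure of normality is not in itself an obstruction in the exceptional types.

\begin{Theorem} \label{T:yes}
Let $\cO_1$ be a nilpotent orbit with normal closure, and let $\cO \subseteq \bO_1$ be an orbit of codimension $2$. Then $\bO$ is quantizable. In particular, this holds for the non-normal closures of the orbits $\rC_3$ and $\rC_3(a_1)$ in type $\rF_4$, and of the orbits $\rA_4$ and $\rA_3+\rA_1$ in type $\rE_6$.
\end{Theorem}

We do not obtain a complete list of the quantizable closures. Three orbits remain undecided in each of the types $\rF_4$ and $\rE_6$, and we do not know whether Theorem~\ref{T:no} gives all the exceptions in types $\rE_7$ and $\rE_8$.

The paper is organized as follows. Section~\ref{S:background} contains the background on finite $W$-algebras, and shows that the three assertions of Theorem~\ref{T:no} are equivalent. In Section~\ref{S:ranktwo} we establish what we need about enveloping algebras in rank 2. Theorem~\ref{T:no} is then proved in Section~\ref{S:no}, and Theorem~\ref{T:yes} in Section~\ref{S:yes}.

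\section{Background on quantizations and $U(\g,e)$} \label{S:background}

For a finitely generated left module $M$ over a filtered algebra with commutative associated graded algebra, we write $\cV(M)$ for the support of $\gr M$, taken with respect to a good filtration. In all cases that we consider, $\dim \cV(M)$ is the Gelfand--Kirillov dimension $\GK M$. A {\em Harish-Chandra bimodule} is a finitely generated $U(\g)$-bimodule on which the adjoint action of $\g$ is locally finite.

\subsection{Equivalent notions of quantization}
A {\em formal quantization} of a Poisson algebra $R$ is a flat and $\hbar$-adically complete $\C[[\hbar]]$-algebra $A$ with $A/\hbar A = R$, such that $\hbar^{-1}[\cdot\,,\cdot]$ induces the Poisson bracket.

We use the following consequence of Vogan's description of the equivariant $K$-theory of the nilpotent cone, see \cite[Lecture~8]{Vo2} and \cite{AV}. If two finitely generated $G$-equivariant $S(\g)$-modules are supported in the nilpotent cone and are isomorphic as $G$-modules, then they have the same support. We also recall that each irreducible $G$-module has finite multiplicity in $\C[\bO]$.

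\begin{Proposition} \label{P:equiv}
The following are equivalent.
\begin{enumerate}
\item[(a)] $\bO$ is quantizable.
\item[(b)] $\C[\bO]$ has a formal quantization.
\item[(c)] There is a Dixmier algebra isomorphic to $\C[\bO]$ as a $G$-module.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $R = \C[\bO]$. If (a) holds, then the completed Rees algebra of $U(\g)/J$ gives (b).

Let $A$ be a formal quantization of $R$, regarded as a Lie algebra under $\hbar^{-1}[\cdot\,,\cdot]$. Whitehead's lemmas give $H^2(\g,R) = 0$, and $H^1(\g,V^* \otimes R) = 0$ for every finite dimensional irreducible $\g$-module $V$. By the first of these, $\g \to R$ lifts order by order to a Lie algebra homomorphism $\iota : \g \to A$. By the second, $\Hom_\g(V,A)$ is a free $\C[[\hbar]]$-module of finite rank with reduction $\Hom_\g(V,R)$.

Let $A'$ be the $\C[[\hbar]]$-subalgebra of $A$ generated by $\iota(\g)$. It is a sum of finite dimensional $\g$-modules and it maps onto $R$, so $\Hom_\g(V,A') = \Hom_\g(V,A)$ by Nakayama's lemma. Let $\mathbb F$ be an algebraic closure of $\C((\hbar))$. Then $x \mapsto \hbar^{-1}\iota(x)$ makes $\mathbb F \otimes_{\C[[\hbar]]} A'$ a quotient of $U(\mathbb F \otimes \g)$, in which each highest weight has the same multiplicity as in $R$. Since $\g$ has a split form over $\mathbb Q$ and $\mathbb F \cong \C$ as an abstract field, we obtain (c).

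Finally let $A$ be as in (c), and let $J$ be the kernel of $U(\g) \to A$. As $A^G = \C$, the variety $\cV(A) = \cV(U(\g)/J)$ lies in the nilpotent cone. By Vogan's result it equals $\bO$, so that $\gr J \subseteq I(\bO)$. Thus the multiplicity of any $V$ in $U(\g)/J$ is at least its multiplicity in $R$, and at most its multiplicity in $A$. These two numbers are equal and finite, which forces $\gr J = I(\bO)$.
\end{proof}

\subsection{Finite $W$-algebras} \label{SS:W}
Let $(e,h,f)$ be an $\mathfrak{sl}_2$-triple in $\g$, let $C$ be its centralizer in $G$, and let $\fc$ be the Lie algebra of $C$. We write $\cS = e + \g^f$ for the Slodowy slice. The finite $W$-algebra $U(\g,e)$ was introduced by Premet in \cite{Pr1}, and we require the following three properties.

\begin{enumerate}
\item[(W1)] There is an action of $C$ on $U(\g,e)$ and a $C$-stable filtration $F$ with $\gr U(\g,e) = \C[\cS]$. We have $F_0 = F_1 = \C$ and $F_2 = \C \oplus \fc$. Here $\fc$ is embedded as a Lie subalgebra, its adjoint action is the differential of the action of $C$, and the symbol of $x \in \fc$ is the function $(x,\cdot)$ on $\cS$. See \cite{Pr1} and \cite[Section~2]{Pr2}.
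\item[(W2)] There is an exact functor $M \mapsto M_\dagger$ from Harish-Chandra bimodules to $C$-equivariant $U(\g,e)$-bimodules, such that $\gr M_\dagger$ is the restriction of $\gr M$ to $\cS$. It sends $U(\g)$ to $U(\g,e)$, and ideals to ideals. See \cite[\S3.4]{Lo1} and \cite[Section~3]{Lo2}.
\item[(W3)] This functor is fully faithful on the quotient of the category of Harish-Chandra bimodules supported on $\overline{G \cdot e}$ by those supported on the boundary of $G \cdot e$. See \cite[Theorem~1.3.1]{Lo2}.
\end{enumerate}

Suppose that $e \in \bO$ and let $Y = \cS \cap \bO$. The action map $G \times \cS \to \g$ is smooth, and hence so is $G \times Y \to \bO$. It follows that the scheme-theoretic intersection $Y$ is reduced, and that a point of $Y$ at which $\bO$ is unibranch lies on only one irreducible component of $Y$. It also follows that $\cS \cap \cO'$ has pure dimension $\dim \cO' - \dim G \cdot e$ for each nilpotent orbit $\cO'$ whose closure contains $e$.

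\subsection{Restricting a quantization to a slice} \label{SS:B}
Now suppose that $\gr J = I(\bO)$, and set
\[
B := U(\g,e)/J_\dagger.
\]
By (W2) we have $\gr B = \C[Y]$. Thus $B$ is noetherian, $\GK B = \dim Y$, and $B \cong \C[Y]$ as a $C$-module. Since $\gr B$ is reduced, we have
\begin{equation} \label{e:deg}
\deg b^n = n \deg b \qquad \text{for all nonzero } b \in B.
\end{equation}
In particular, $B$ has no nonzero nilpotent elements and no idempotents other than $0$ and $1$.

Let $P_1,\dots,P_r$ be the minimal prime ideals of $B$, and let $Y_i = \cV(B/P_i)$. As in any reduced noetherian ring, the $P_i$ intersect in zero and each $B/P_i$ is a domain. In particular $Y = Y_1 \cup \dots \cup Y_r$.

\begin{Lemma} \label{L:primes}
Each $Y_i$ is a union of irreducible components of $Y$, and no component lies in two different $Y_i$. If $r > 1$, then for each $i$ there is $j \ne i$ with $P_i + P_j \ne B$.
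\end{Lemma}

\begin{proof}
We may assume that $r > 1$. Let $N_i = \bigcap_{j \ne i} P_j$. This embeds as a nonzero ideal in the domain $B/P_i$, so it contains a copy of $B/P_i$ as a left module. Hence $\cV(N_i) = Y_i$. Now $\gr N_i$ is an ideal of the reduced ring $\C[Y]$, so its support is the union of the components on which it does not vanish identically. For $j \ne i$ we have $N_i \subseteq P_j$, so $\gr N_i$ vanishes on $Y_j$. This proves the first sentence.

If $P_i + P_j = B$ for all $j \ne i$, then $B \cong B/P_i \times B/N_i$, and $B$ has a nontrivial idempotent. This is impossible.
\end{proof}

\section{Small quotients of enveloping algebras in rank 2} \label{S:ranktwo}

In this section $\fk$ is a simple Lie algebra of type $\rC_2$ or $\rG_2$, with simply connected group $K$, root system $\Phi$ and Weyl group $W$. For a weight $\nu$ we write $L(\nu)$ for the simple module of highest weight $\nu - \rho$, and $\Phi_\nu$ and $W_\nu$ for the integral root system and its Weyl group. We call $\nu$ {\em dominant} if no positive coroot takes a negative integer value on it.

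By Duflo's theorem every primitive ideal of $U(\fk)$ has the form $\Ann L(\nu)$. Let $w \in W_\nu$ be the shortest element such that $w^{-1}\nu$ is antidominant. Then by results of Joseph, Barbasch--Vogan and Lusztig we have
\begin{equation} \label{e:afun}
\GK U(\fk)/\Ann L(\nu) = |\Phi| - 2a(w),
\end{equation}
where $a$ is Lusztig's function on $W_\nu$; see \cite[Chapters 10 and 14]{Ja} and \cite[Section~3]{BX}.

We also use the Bernstein--Gelfand equivalence, see \cite[Chapters 6 and 7]{Ja}. For $\lambda$ dominant and regular, the simple Harish-Chandra bimodules having the central character of $L(\lambda)$ on the right correspond bijectively to the modules $L(\nu)$ with $\nu - \lambda$ in the weight lattice. This bijection preserves left annihilators.

The first lemma is a well known consequence of these results.

\begin{Lemma} \label{L:small}
Let $D = U(\fk)/\Ann L(\lambda)$ and suppose that $\GK D < |\Phi| - 2$.
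\begin{enumerate}
\item[(a)] The weight $\lambda$ is dominant and regular, $\Phi_\lambda$ has rank $2$, and $\GK D = |\Phi| - |\Phi_\lambda|$.
\item[(b)] The algebra $D$ is simple.
\item[(c)] In type $\rG_2$, the only simple Harish-Chandra $D$-bimodule is $D$. In type $\rC_2$, there are at most two simple Harish-Chandra $D$-bimodules.
\end{enumerate}
\end{Lemma}

\begin{proof}
In a Weyl group of rank at most 2 we have $a(w) \le 1$, unless the rank is 2 and $w$ is the longest element, in which case $a(w)$ is the number of positive roots. So (a) follows from \eqref{e:afun}.

A proper simple quotient of $D$ would have the same central character and smaller Gelfand--Kirillov dimension. This contradicts (a), and proves (b).

By (a) and (b), a simple Harish-Chandra $D$-bimodule corresponds to $L(\nu)$ for some dominant $\nu \in W\lambda$ with $\nu - \lambda$ in the weight lattice. In type $\rG_2$ the weight lattice is the root lattice, so $\nu \in W_\lambda \lambda$ and thus $\nu = \lambda$. In type $\rC_2$ the number of dominant elements of $W\lambda$ is $|W : W_\lambda| \le 2$.
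\end{proof}

For $\fk$ of type $\rG_2$, let $\theta$ be the highest root and $\varpi$ the highest short root. We write $V_\mu$ for the irreducible $K$-module of highest weight $\mu$, so that $V_\theta = \fk$ and $\dim V_\varpi = 7$. Also we write $U_2(\fk)$ for the span of the products of at most two elements of $\fk$.

\begin{Proposition} \label{P:G2}
Let $\fk$ be of type $\rG_2$, and let $D$ be a prime quotient of $U(\fk)$ with $\GK D \le 10$. Then $D$ is primitive. If $\GK D < 10$, then the following hold.
\begin{enumerate}
\item[(a)] The algebra $D$ is simple, and $\GK D \in \{0,6,8\}$.
\item[(b)] Let $M$ be a $D$-bimodule on which the adjoint action of $\fk$ is locally finite. Then every irreducible $K$-module occurring in $M$ occurs in $D$.
\item[(c)] Suppose that $D$ is a domain, and that $v \in D$ is a highest weight vector of weight $\varpi$. Then $\GK D = 8$, and $v^2$ lies in the image of $U_2(\fk)$.
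\end{enumerate}
\end{Proposition}

\begin{proof}
Suppose that $D$ is not primitive. By \cite[8.5.7]{Di}, the finitely generated commutative domain $D^K$ is not $\C$, so it has uncountably many maximal ideals $\m$. Each $\m D$ is a nonzero ideal, and is proper because $(\m D)^K = \m$. So we obtain simple quotients of $D$ with uncountably many central characters, all of Gelfand--Kirillov dimension at most 9. However, only countably many weights have an integral root system of rank 2. This contradicts Lemma~\ref{L:small}(a).

Now (a) follows from Lemma~\ref{L:small}, because a root subsystem of rank 2 has 12, 6 or 4 elements. A finite dimensional $K$-submodule of $M$ generates a Harish-Chandra $D$-bimodule. This has finite length, so (b) follows from Lemma~\ref{L:small}(c).

We turn to (c). Let $\cO_6$ and $\cO_8$ be the nilpotent orbits of $\fk$ of dimensions 6 and 8. Let $D_n$ be the space of highest weight vectors in $D$ of weight $n\varpi$, including zero. It is nonzero, as it contains $v^n$. The $K$-module $\gr D$ has a finite filtration whose factors are quotients of modules $\C[\cV(D)] \otimes N$ with $N$ finite dimensional.

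We have $\C[\bO_6] = \bigoplus_n V_{n\theta}$. So if $\cV(D) \subseteq \bO_6$, then all highest weights in $D$ lie within a bounded distance of the ray through $\theta$. This is not the case, and therefore $\cV(D) = \bO_8$.

The orbit $\cO_8$ is spherical by \cite{Pa}, so $\C[\bO_8]$ is multiplicity free. Hence every multiplicity in $\C[\bO_8] \otimes N$ is at most $\dim N$, and the dimensions of the $D_n$ are bounded. The multiplication $D_n \times D_2 \to D_{n+2}$ has no zero divisors, so Hopf's lemma on bilinear maps gives
\[
\dim D_{n+2} \ge \dim D_n + \dim D_2 - 1.
\]
We deduce that $\dim D_2 = 1$.

Finally, $S^2(\fk) = V_{2\theta} \oplus V_{2\varpi} \oplus \C$, and the last two summands define $\bO_6$ by Kostant's theorem. The summand $\C$ vanishes on $\bO_8$, so $V_{2\varpi}$ does not. Thus the copy of $V_{2\varpi}$ in $U_2(\fk)$ has nonzero image in $D$. Its highest weight vector spans $D_2$, which contains $v^2$.
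\end{proof}

We finish this section with a standard fact about commuting subalgebras.

\begin{Lemma} \label{L:tensor}
Let $D$ and $E$ be commuting subalgebras of an algebra $A$, where $D$ is a primitive quotient of $U(\fk)$. Suppose that $D$ is simple or that $A$ is a domain. Then
\[
\GK D + \GK E \le \GK A.
\]
\end{Lemma}

\begin{proof}
As a $D$-bimodule, $D$ has finite length. Its socle $N$ is simple because $D$ is prime, and the endomorphism ring of $N$ is $\C$. So a nonzero sub-bimodule of $D \otimes E$ contains $N \otimes b$ for some nonzero $b \in E$. Either hypothesis gives $Nb \ne 0$, and therefore the multiplication map $D \otimes E \to A$ is injective. Since the growth of $D$ is given by a Hilbert polynomial, we have $\GK (D \otimes E) = \GK D + \GK E$.
\end{proof}

\section{Orbit closures that are not quantizable} \label{S:no}

In this section we prove Theorem~\ref{T:no}. By Proposition~\ref{P:equiv} it suffices to show that $\bO$ is not quantizable. So we assume that $\gr J = I(\bO)$, and form $Y$ and $B$ as in Section~\ref{S:background}, with $e$ chosen according to the table below. The dimensions and centralizers can be found in \cite[Chapter~13]{Ca}, and the closure relations in the graphs at the end of \cite{FJLS}.

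\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{c|c|c|c|c|c|c}
$\g$ & $\cO$ & $\dim \cO$ & $G \cdot e$ & $\dim G \cdot e$ & $\fc$ & $\dim Y$ \\ \hline
$\rE_8$ & $2\rA_2+\rA_1$ & 162 & $2\rA_2$ & 156 & $\rG_2+\rG_2$ & 6 \\
$\rE_8$ & $\rA_3+\rA_1$ & 164 & $2\rA_2$ & 156 & $\rG_2+\rG_2$ & 8 \\
$\rE_8$ & $\rA_3+2\rA_1$ & 172 & $2\rA_2+2\rA_1$ & 168 & $\rC_2$ & 4 \\
$\rE_7$ & $\rA_3+2\rA_1$ & 94 & $2\rA_2$ & 84 & $\rG_2+\rA_1$ & 10 \\
$\rE_8$ & $\rD_5+\rA_1$ & 208 & $\rE_6(a_3)$ & 198 & $\rG_2$ & 10
\end{tabular}
\end{center}

We reach a contradiction in each case.

\subsection{The orbits $2\rA_2+\rA_1$ and $\rA_3+\rA_1$ in type $\rE_8$}
Write $\fc = \fk_1 \oplus \fk_2$, with both summands of type $\rG_2$, and let $D_i$ be the image of $U(\fk_i)$ in $B$.

We first show that $\fk_i$ has nonzero image in $B$. Take a subsystem subalgebra $\a_1 \oplus \a_2 \oplus \a_3 \oplus \a_4$ of $\g$ of type $4\rA_2$. We may assume that $(e,h,f)$ is a principal triple in $\a_1 \oplus \a_2$, so that $\a_3 \oplus \a_4 \subseteq \fc$. If $x$ is a root vector in $\a_3$ or $\a_4$, then $e+x$ lies in $\cS$ and in the orbit $2\rA_2+\rA_1$. Hence $e + x \in Y$ for both choices of $\cO$. These root vectors generate a subalgebra of rank 4, so one of them has a nonzero component in $\fk_i$. By (W1), some element of $\fk_i$ therefore has a nonzero symbol in $\C[Y]$, as required.

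We have $\GK D_i \le \GK B \le 8$, so every prime ideal of $D_i$ is maximal by Proposition~\ref{P:G2}(a). As $D_i$ is noetherian and reduced, it is a finite product of simple algebras. It has no nontrivial idempotents, so it is simple.

If $D_i$ were finite dimensional, then being reduced it would equal $\C$, and $\fk_i$ would map to zero. So $\GK D_i \ge 6$ by Proposition~\ref{P:G2}(a). Since $D_1$ and $D_2$ commute, Lemma~\ref{L:tensor} gives $\GK B \ge 12$. This contradicts $\dim Y \le 8$.

\subsection{The orbit $\rA_3+2\rA_1$ in type $\rE_8$}
Here $\fk = \fc$ is $\mathfrak{sp}_4$, and $K = \mathrm{Sp}_4$ acts on $Y$ and on $B$. By \cite[\S1.8.4 and \S3.2]{FJLS}, the $K$-variety $Y$ is the singularity $m'$. This is the closure of the orbit of the sum of highest weight vectors in $S^2\C^4 \oplus S^3\C^4$. In particular $Y$ is irreducible, so that $B$ is a domain, and as $K$-modules we have
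\begin{equation} \label{e:mprime}
B \cong \C[Y] \cong \bigoplus_{n \ge 0,\ n \ne 1} S^n\C^4.
\end{equation}

Let $D$ be the image of $U(\fk)$ in $B$. It is a domain with $D^K = \C$, so it is primitive. We have $D \ne \C$, because $K$ acts nontrivially on $B$, and $\GK D \le 4$. Thus $\cV(D)$ is the closure of the minimal nilpotent orbit of $\fk$. The Joseph ideal is the only completely prime primitive ideal with this associated variety, see \cite{Jo} and \cite{GS}. So $D$ is the even part of the Weyl algebra of $\C^4$.

The even and odd parts of the Weyl algebra are non-isomorphic simple Harish-Chandra $D$-bimodules, and by Lemma~\ref{L:small}(c) there are no others. By \eqref{e:mprime}, the module $S^3\C^4$ occurs in $B$. It does not occur in the even part, so the odd part is a composition factor of the sub-bimodule of $B$ that it generates. It follows that $\C^4$ occurs in $B$, contrary to \eqref{e:mprime}.

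\subsection{The orbit $\rA_3+2\rA_1$ in type $\rE_7$ and the orbit $\rD_5+\rA_1$ in type $\rE_8$}
Let $\fk$ be the ideal of $\fc$ of type $\rG_2$, and $K \subseteq C$ the corresponding connected subgroup. Let $\cO_0$ be the orbit $(\rA_3+\rA_1)''$, of dimension 86, in type $\rE_7$. Let it be the orbit $\rD_5$, of dimension 200, in type $\rE_8$. In both cases $e \in \bO_0 \subseteq \bO$ and $\dim \cO_0 = \dim G \cdot e + 2$. We use the following facts from \cite{FJLS}.
\begin{enumerate}
\item[(i)] The singularity of $\bO$ along $\cO_0$ is of type $b_3$. More precisely, the centralizer $\fc'$ of an $\mathfrak{sl}_2$-triple with nilpositive element $y \in \cO_0$ is isomorphic to $\mathfrak{so}_7$. The slice to $\cO_0$ in $\bO$ is the translate by $y$ of the closure of the minimal nilpotent orbit of $\fc'$.
\item[(ii)] The variety $\bO$ is unibranch along its unique orbit of codimension 2. This orbit is $(\rA_3+\rA_1)'$ in type $\rE_7$, where the singularity has type $\rA_1$. It is $\rE_7(a_5)$ in type $\rE_8$, where the singularity has type $\rG_2$.
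\end{enumerate}

The proof is in four steps.

\smallskip
\noindent
{\em Step 1. There is an irreducible component $Y'$ of $Y$ such that the fixed point set $(Y')^K$ has dimension at least $2$ and $V_\varpi$ occurs in $\C[Y']$.}

The variety $\cS \cap \cO_0$ is a $K$-stable surface. As $K$ has no proper closed subgroup of codimension at most 2, it acts trivially on this surface. Fix $y \in \cS \cap \cO_0$. By (i), $\bO$ is unibranch at $y$, so $y$ lies on a unique component $Y'$ of $Y$. Then $Y'$ contains a component of $\cS \cap \cO_0$, so $\dim (Y')^K \ge 2$.

Since $K$ is reductive and fixes $y$, we can choose the $\mathfrak{sl}_2$-triple through $y$ to be centralized by $K$. Then $\fk \subseteq \fc' \cong \mathfrak{so}_7$, so that $\fc' \cong \fk \oplus V_\varpi$ as a $K$-module. By (i) the Zariski tangent space $T_y\bO$ contains $\fc'$, and $\fc'$ meets $T_y\cO_0 = [\g,y]$ trivially. So $V_\varpi$ occurs in $T_y\bO/T_y\cO_0$.

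Transversality of $\cS$ gives $T_y\cO_0 + \g^f = \g$, and therefore
\[
T_y\bO = T_y\cO_0 + (T_y\bO \cap \g^f) = T_y\cO_0 + T_yY.
\]
Hence $V_\varpi$ occurs in $T_yY = T_yY'$. As $V_\varpi$ is self-dual, it occurs in $\C[Y']$.

\smallskip
Number the minimal primes of $B$ so that $Y' \subseteq Y_1$. Let $B_1 = B/P_1$, and let $D$ be the image of $U(\fk)$ in $B_1$. By (W1) every ideal of $B$ is $K$-stable, so $K$ acts on $B_1$.

\smallskip
\noindent
{\em Step 2. The algebra $D$ is simple with $\GK D = 8$. It contains a highest weight vector $v$ of weight $\varpi$, and $v^2$ lies in the image of $U_2(\fk)$.}

Since $B_1$ is a domain and $\GK B_1 \le 10$, the algebra $D$ is primitive by Proposition~\ref{P:G2}. The subalgebra $B_1^K$ commutes with $D$. Its associated graded algebra is $(\gr B_1)^K$, and this maps onto $\C[(Y')^K]$ because $K$ is reductive. So $\GK B_1^K \ge 2$ by Step~1, and Lemma~\ref{L:tensor} gives $\GK D \le 8$.

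Also $\gr B_1$ maps onto $\C[Y']$, so $V_\varpi$ occurs in $B_1$. It then occurs in $D$ by Proposition~\ref{P:G2}(b). The claim now follows from parts (a) and (c) of that proposition.

\smallskip
\noindent
{\em Step 3. We have $P_1 = 0$.}

If not, then $r > 1$, and Lemma~\ref{L:primes} gives $j \ne 1$ with $P_1 + P_j \ne B$. The simple algebra $D$ embeds in $B/(P_1+P_j)$, and hence
\[
\dim (Y_1 \cap Y_j) \ge \GK B/(P_1+P_j) \ge 8.
\]
The orbits of codimension at least 4 in $\bO$ meet $Y$ in dimension at most 6. So some point of $Y_1 \cap Y_j$ lies in $\cO$ or in the orbit of codimension 2. By (ii), $\bO$ is unibranch at this point. But by Lemma~\ref{L:primes} the point lies on two different components of $Y$, which is impossible.

\smallskip
\noindent
{\em Step 4. Conclusion.}

We now have $v \in B$. As $\fk$ maps into $F_2B$, Step~2 shows that $v^2 \in F_4B$. So $v \in F_2B$ by \eqref{e:deg}. However, $F_2B$ is a quotient of $\C \oplus \fc$ by (W1). Since $\fk$ is an ideal of $\fc$, this is a sum of trivial and adjoint $K$-modules, and has no highest weight vector of weight $\varpi$.

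This contradiction completes the proof of Theorem~\ref{T:no}. \qed

\section{Orbit closures of codimension 2} \label{S:yes}

In this last section we prove Theorem~\ref{T:yes}. We realize the ideal of $\bO$ in $\C[\bO_1]$ as the space of sections of a line bundle, and then quantize this line bundle. The first step is modelled on Broer's description in \cite{Br1} of the subregular variety inside the nilpotent cone.

We begin by recalling some facts about $X_0 := \bO_1$, for which we refer to \cite[Sections 2 and 3]{Lo4}; the geometric ones are due to Namikawa. As $X_0$ is normal, it is a conical symplectic singularity. So it has a $\C^\times$-equivariant $\mathbb Q$-factorial terminalization $\pi : X \to X_0$. The canonical class of $X$ is trivial, the singular locus of $X$ has codimension at least 4, and $H^i(X^{\reg},\sO_X) = 0$ for $i = 1,2$.

Let $X_0^\circ$ be the union of the orbits of codimension at most 2 in $X_0$. Every exceptional divisor of $\pi$ meets $\pi^{-1}(X_0^\circ)$. Over the transverse slice to an orbit of codimension 2, the map $\pi$ is the minimal resolution of a Kleinian singularity. Restriction to $\cO_1$ and to these resolutions gives an isomorphism
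\begin{equation} \label{e:P}
\fP := H^2(X^{\reg},\C) \cong H^2(\cO_1,\C) \oplus \bigoplus_i \fP_i.
\end{equation}
Here $i$ runs over the orbits of codimension 2, and $\fP_i$ is the monodromy invariant part of the Cartan space of the corresponding Kleinian singularity. The Namikawa Weyl group is the product of the groups of monodromy invariant elements in the corresponding Weyl groups, with the $i$th factor acting on $\fP_i$ only.

Each $\lambda \in \fP$ determines a filtered quantization $\cD_\lambda$ of $X^{\reg}$, whose global sections form a filtered quantization $\cA_\lambda$ of $\C[X_0]$. If $\lambda$ and $\lambda'$ are conjugate under the Namikawa Weyl group, then there is a filtered isomorphism $\cA_\lambda \cong \cA_{\lambda'}$ inducing the identity on $\C[X_0]$.

Let $I \subseteq \C[X_0]$ be the ideal of $\bO$. Let $Z$ be the divisor on $X$ which lies over $\bO$ and restricts to the fundamental cycle over each transverse slice to $\cO$. This is well defined, as the fundamental cycle is invariant under monodromy. Let $\cL$ be the restriction of $\sO_X(-Z)$ to $X^{\reg}$.

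\begin{Lemma} \label{L:bundle}
We can choose $X$ so that $H^0(X^{\reg},\cL) = I$ and $H^1(X^{\reg},\cL) = 0$. Moreover, the class $c_1(\cL) \in \fP$ is conjugate to its negative under the Namikawa Weyl group.
\end{Lemma}

\begin{proof}
By Artin's theorem \cite{Ar}, the maximal ideal of a Kleinian singularity generates the ideal of the fundamental cycle on the minimal resolution. So a function on $X_0$ vanishes on $\cO$ if and only if its pullback vanishes along $Z$. This gives $H^0(X^{\reg},\cL) = I$ for any choice of $X$.

Since $\pi$ is birational and crepant, by \cite{BCHM} we can run a minimal model program for $-Z$ over $X_0$, and this terminates. No step is a divisorial contraction. Indeed, a contracted divisor would be exceptional over $X_0$, and would be covered by curves $\gamma$ contracted by $\pi$ with $Z \cdot \gamma > 0$. A general such curve lies over a point of $X_0^\circ$, and there $Z \cdot \gamma \le 0$ by the definition of the fundamental cycle. So all the steps are flops, and we may replace $X$ by a $\mathbb Q$-factorial terminalization on which $-Z$ is $\pi$-nef.

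The relative Kawamata--Viehweg theorem for $\mathbb Q$-Cartier Weil divisors, \cite[Theorem~1-2-5]{KMM}, now gives $H^1(X,\sO_X(-Z)) = 0$. The sheaf $\sO_X(-Z)$ is Cohen--Macaulay by \cite[Corollary~5.25]{KM}. As the singular locus of $X$ has codimension at least 4, we get $H^1(X^{\reg},\cL) = 0$.

Finally, $c_1(\cL)$ has only one nonzero component in \eqref{e:P}, namely the one corresponding to $\cO$. Up to sign, this component is the highest root of the Kleinian singularity. The reflection in the highest root is invariant under diagram automorphisms, so it lies in the Namikawa Weyl group, and it negates $c_1(\cL)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:yes}]
Choose $X$ as in Lemma~\ref{L:bundle}, and let $c = c_1(\cL)$. For each $\lambda \in \fP$, the line bundle $\cL$ quantizes to a filtered $\cD_{\lambda+c}$--$\cD_\lambda$-bimodule. This is \cite[\S5.1]{BPW}, which requires only the vanishing of $H^1$ and $H^2$ of the structure sheaf; see \cite{Lo5} for its use on $X^{\reg}$. We take $\lambda = -c/2$, and let $M$ be the space of global sections of this bimodule.

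By Lemma~\ref{L:bundle} we have $\gr M = I$, and we can identify both $\cA_{\lambda+c}$ and $\cA_\lambda$ with a single quantization $\cA$ of $\C[X_0]$. So $M$ is a filtered $\cA$-bimodule, and the left and right actions of $\C[X_0]$ on $\gr M$ agree.

Grade $\C[X_0]$ with $\g$ in degree 1. The first filtered piece of $\cA$ is then a central extension of $\g$, which splits, and it generates $\cA$. Thus $\cA$ is a quotient of $U(\g)$, and $M$ is a Harish-Chandra bimodule. The restriction of $\gr M$ to $\cO_1$ is the trivial line bundle. This has only one $G$-linearization, because $G$ is connected and has no nontrivial characters. So the identification $\gr M = I$ is $G$-equivariant.

We claim that $M$ is isomorphic to a two-sided ideal of $\cA$. We apply the functor from (W2) with $e \in \cO_1$. Then $\cA_\dagger = \C$, and $M_\dagger$ is a 1-dimensional $\cA_\dagger$-bimodule on which $C$ acts trivially. Hence $M_\dagger \cong \cA_\dagger$, so $M$ and $\cA$ are isomorphic in the quotient category of (W3). Both $\gr M$ and $\gr \cA$ are torsion free, so neither $M$ nor $\cA$ has a nonzero submodule supported on the boundary of $\cO_1$. We therefore obtain an injective bimodule map $\phi : M' \to \cA$, where $M' \subseteq M$ and $N = M/M'$ is supported on the boundary.

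The boundary has codimension at least 2 in the normal variety $X_0$. So $\Ext^i_{\C[X_0]}(\gr N,\C[X_0]) = 0$ for $i = 0,1$, and hence $\Ext^i_\cA(N,\cA) = 0$ for $i = 0,1$. Thus $\phi$ extends uniquely to a map of left modules $M \to \cA$. The extension is a map of bimodules by uniqueness. It is injective, because its kernel is supported on the boundary. This proves the claim.

As all multiplicities are finite, it follows that $\cA/\phi(M)$ is a quotient of $U(\g)$ isomorphic to $\C[X_0]/I = \C[\bO]$ as a $G$-module. Hence $\bO$ is quantizable by Proposition~\ref{P:equiv}.

For the final assertion, we take $\cO_1$ to be $\rF_4(a_2)$ and $\rF_4(a_3)$ respectively in type $\rF_4$, and to be $\rA_4+\rA_1$ and $\rD_4(a_1)$ respectively in type $\rE_6$. By the classifications of Broer \cite{Br2} and Sommers \cite{So}, these four orbits have normal closure, while the four orbits in the statement do not.
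\end{proof}

\end{document}
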